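\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bA}{\mathbb A}\newcommand{\bP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\et}{_{\text{\rm\'et}}}\newcommand{\fppf}{_{\rm fppf}}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Spec}{Spec}
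\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\sn}{sn}\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title[Quantizations in Characteristic Two]{Clifford Algebras and Frobenius-Constant Quantizations in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Bezrukavnikov and Kaledin classified the Frobenius-constant quantizations of symplectic varieties in odd characteristic. We settle the remaining case of characteristic $2$. A quantization equips the tangent bundle with a quadratic form. Under the same vanishing hypotheses as in odd characteristic, the quantizations inducing a given form correspond to the lifts of its second Stiefel--Whitney class from $\mu_2$ to $\mu_4$. They exist exactly when the Clifford algebra is divisible by $2$ in the Brauer group. We construct varieties on which this condition fails, so the existence theorem of odd characteristic does not carry over.
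\medskip

\section*{Introduction}
{\renewcommand{\thesubsection}{\Alph{subsection}}
This paper concerns quantizations of symplectic varieties over an algebraically closed field $k$ of characteristic $2$. In characteristic $p$ the basic quantizations, such as the Weyl algebra, have a large centre and become Azumaya algebras when the deformation parameter is inverted. Bezrukavnikov and Kaledin axiomatized this situation in \cite{BK}, and their classification underlies the construction of tilting bundles on symplectic resolutions \cite{Ka}. The Brauer classes of these quantizations were computed by Bogdanova and Vologodsky \cite{BV}, and a canonical quantization of the category of quasi-coherent sheaves was constructed in \cite{BKMV}. These works assume that $p$ is odd, and we know of no earlier classification for $p=2$.

Let $(X,\omega)$ be a smooth symplectic variety, and let $X'$ be the scheme with the same underlying space and structure sheaf $\cO_X^p$. A \emph{Frobenius-constant quantization} is a sheaf $\cA$ of $\cO_{X'}[[h]]$--algebras, $h$--adically complete and without $h$--torsion, together with an isomorphism of $\cO_{X'}$--algebras $\cA/h\cA\cong\cO_X$. One requires
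\[
[a,b]\equiv h\{\bar a,\bar b\} \bmod h^2,\qquad a^p\equiv \bar a^{\,p} \bmod h^{p-1}.
\]
For $p=2$ the second condition is automatic. From now on we just say \emph{quantization}. Isomorphisms are $\cO_{X'}[[h]]$--linear and induce the identity of $\cO_X$.

For odd $p$, a quantization determines a \emph{restricted structure}, that is, a section $\eta$ of $\Omega^1_X/d\cO_X$ with $d\eta=\omega$. Put $\cB=\cO_X/\cO_{X'}$. The theorem of \cite{BK}, in the form recalled in \cite{BV}, states that if $H^1(X,\cB)=H^2(X,\cB)=0$, then the quantizations inducing $\eta$ are in bijection with $H^2\fppf(X,\mu_p)$. In particular every restricted structure can be quantized. The base point of the bijection is given to first order by the product $fg+\frac h2\{f,g\}$, which has no meaning when $p=2$. This leaves two questions in characteristic $2$.
\begin{enumerate}
\item Which restricted structures come from a quantization?
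\item How are the quantizations with a given restricted structure classified?
\end{enumerate}

The answers involve quadratic forms. For $p=2$ a restricted structure $\eta=\sum f_i\,dg_i$ can be identified with the quadratic form $Q=\sum df_i\cdot dg_i$ on the tangent bundle $T_X$, whose polar form is $\omega$, and every quantization induces one (Proposition \ref{induced}). Let $\cK_m$ be the \'etale sheaf $\cO_X^\times/\cO_X^{\times m}$ for $m=2,4$, so that $H^1\et(X,\cK_m)=H^2\fppf(X,\mu_m)$. The spinor norm attaches to $(T_X,Q)$ a $\cK_2$--torsor $\cW(Q)$. Its class is the second Stiefel--Whitney class $w_2(Q)$, which maps to the class of the Clifford algebra $\Cl(Q)$ in $\Br(X)$. A \emph{lift} of $\cW(Q)$ is a $\cK_4$--torsor together with an isomorphism from the induced $\cK_2$--torsor to $\cW(Q)$. We prove the following in Section \ref{sec_class}.

\begin{thm}\label{A}
Let $Q$ be a restricted structure on a symplectic variety $X$ in characteristic $2$. There is a natural map
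\[
\left\{\begin{array}{c}\text{quantizations inducing }Q\\ \text{up to isomorphism}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{lifts of }\cW(Q)\\ \text{up to isomorphism}\end{array}\right\}.
\]
\begin{enumerate}
\item It is injective if $H^1(X,\cB)=0$ and surjective if $H^2(X,\cB)=0$.
\item Its target is non-empty if and only if $[\Cl(Q)]\in 2\Br(X)$, and is then a principal homogeneous space under $H^2\fppf(X,\mu_2)$.
\item If $\Pic(X)$ has no $2$--torsion, its target is the set of classes in $H^2\fppf(X,\mu_4)$ which map to $w_2(Q)$.
\end{enumerate}
\end{thm}

The condition in (ii) always holds on affine varieties. In general it does not follow from the vanishing hypotheses, as we show in Section \ref{sec_ex}.

\begin{thm}\label{B}
For every odd $m\geq5$ there is a variety $X$ of dimension $2m$ in characteristic $2$, with an exact symplectic form, such that $H^i(X,\cO_X)=0$ for $1\le i\le 2m-4$ and $X$ has no Frobenius-constant quantization. In particular $X$ carries a restricted structure and $H^1(X,\cB)=H^2(X,\cB)=0$.
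\end{thm}

The Clifford algebra also enters the questions studied in \cite{BV} and \cite{BKMV}. In the next statement we identify $\Br(X)$ with $\Br(X')$ through the ring isomorphism $\cO_X\to\cO_{X'}$, $f\mapsto f^2$.

\begin{thm}\label{C}
Let $Q$ be a restricted structure on a symplectic variety $X$ in characteristic $2$.
\begin{enumerate}
\item Suppose that $X'=\Spec S$ is affine and that $\cA$ is a quantization inducing $Q$. Then $\cA(X)[h^{-1}]$ is an Azumaya $S((h))$--algebra, and twice its Brauer class is $[\Cl(Q)]$. Its class has order $4$ whenever $[\Cl(Q)]\ne0$.
\item For arbitrary $X$ there is a canonical gerbe on $X\et$ whose local objects give quantizations $\cA$ inducing $Q$ and have automorphism sheaves $\cA^\times$. Its reduction modulo $h$ is a $\Gm$--gerbe with class $[\Cl(Q)]$.
\end{enumerate}
\end{thm}

Part (ii) says that the category with a canonical quantization in characteristic $2$ is that of sheaves twisted by the Clifford algebra.

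We take from \cite{BK} the description of quantizations as lifts of a torsor of frames, along with the filtration of its structure group. The central extension of this group by invertible Laurent series is studied in \cite{BV} and \cite{BKMV}. The main new step is Proposition \ref{key}, which uses the standard anti-automorphism of a Clifford algebra to relate that extension to the spinor norm. Its proof is analogous to the computation of the Batalin--Vilkovisky operator under a change of Darboux coordinates in odd symplectic geometry \cite{Kh}.

\subsection*{Contents}
Section \ref{sec_prelim} fixes notation and discusses the spinor norm. Section \ref{sec_res} interprets restricted structures as quadratic forms. Section \ref{sec_local} analyzes the local model of a quantization and its automorphisms. Theorem \ref{A} is proved in Section \ref{sec_class} and Theorem \ref{C} in Section \ref{sec_brauer}. Section \ref{sec_ex} constructs the varieties of Theorem \ref{B}.
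}

\section{Preliminaries}\label{sec_prelim}
Throughout, $k$ is algebraically closed of characteristic $2$, and a \emph{variety} is a smooth connected quasi-projective $k$--scheme. A symplectic form is a closed non-degenerate $2$--form. We write $\Br(X)=H^2\et(X,\Gm)$. On a variety, \'etale cohomology can be computed by \v Cech cocycles \cite[III.2.17]{M}.

\subsection{The Sheaves $\cK_m$}\label{Km}
The inclusion $\cO_{X'}=\cO_X^2\subset\cO_X$ defines a finite flat universal homeomorphism $F\colon X\to X'$, by which we identify the two \'etale sites. Squaring is injective on $\cO_X^\times$. Hence $H^1\et(X,\cK_m)=H^2\fppf(X,\mu_m)$ for $m=2,4$, and there are exact sequences
\begin{gather}
0\to\Pic(X)/m\to H^1\et(X,\cK_m)\to\Br(X)[m]\to0,\label{kummer}\\
1\to\cK_2\xrightarrow{\ a\mapsto a^2\ }\cK_4\to\cK_2\to1.\label{bock}
\end{gather}
The map $\dlog$ identifies $\cK_2$ with the kernel of a surjection of \'etale sheaves $\Omega^1_{X,\rm closed}\to\Omega^1_X$ \cite[III.4.14]{M}. Both of these are coherent on $X'$, so $H^2\et(X,\cK_2)=0$ when $X$ is affine.

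\subsection{Lifts of Torsors}\label{lifts}
Group functors on $k$--algebras, their quotients, and torsors on $X'$ are understood in the fppf topology. Let $1\to N\to G'\to G''\to1$ be exact with $N$ commutative, and let $P$ be a $G''$--torsor. The lifts of $P$ to $G'$ form a gerbe banded by the twist $N_P=P\times^{G''}N$ \cite[Ch.~IV]{Gir}. Thus a lift exists if $H^2(X',N_P)=0$, and any two lifts are isomorphic over $P$ if $H^1(X',N_P)=0$. If $N_P$ is a smooth group scheme, its fppf and \'etale cohomology agree \cite[11.7]{Gr}. In that case lifts exist, and are isomorphic, \'etale locally.

\subsection{Laurent Series}\label{laurent}
For a $k$--algebra $R$ put $R((h))=R[[h]][h^{-1}]$. Let $L(R)$ be the group of elements $h^\nu(1+\sum_{i>0}r_ih^{-i})$, where $\nu$ is a locally constant integer on $\Spec R$, the sum is finite, and the $r_i$ are nilpotent. By \cite{CC} there is a decomposition, natural in $R$,
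\[
R((h))^\times=L(R)\times R[[h]]^\times.
\]

\subsection{The Spinor Norm}
Let $V=k^{2n}$ have basis $e_1,f_1,\dots,e_n,f_n$ and quadratic form $q(\sum a_ie_i+b_if_i)=\sum a_ib_i$, with polar form $\langle\ ,\ \rangle$. The Clifford algebra $\Cl(V)$ is a matrix algebra. Let $\tau$ be its anti-automorphism fixing $V$. Since the characteristic is $2$, we have $[v,w]=\langle v,w\rangle$ for $v,w\in V$.

Let $C$ be a $k$--algebra and $J\in{\rm O}(V)(C)$. By the Skolem--Noether theorem, Zariski locally there is a unit $s\in\Cl(V)\otimes C$, unique up to $C^\times$, with $Jv=svs^{-1}$ for $v\in V$. Applying $\tau$ to this equation shows that $\tau(s)s$ is central. The \emph{spinor norm} $\sn(J)=\tau(s)s\in C^\times$ is well defined and multiplicative modulo squares.

\begin{lem}\label{dlogsn}
Let $\xi$ be a $k$--derivation of $C$, acting on $V\otimes C$ through the second factor. Then
\[
\frac{\xi(\sn J)}{\sn J}=\sum_{i=1}^n\langle\xi(Je_i),Jf_i\rangle .
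\]
\end{lem}
\begin{proof}
Put $\lambda=s^{-1}\xi(s)$ and $a=J^{-1}\xi(J)$. Then $a(v)=[\lambda,v]$, the left hand side is $\lambda+\tau(\lambda)$, and the right hand side is $\sum\langle ae_i,f_i\rangle$. Differentiating $q(Jv)=q(v)$ for $v\in V$ shows that the form $\langle a\,\cdot,\cdot\rangle$ is alternating. Therefore $a$ is a sum of endomorphisms
\[
\langle w_j,\cdot\rangle v_j+\langle v_j,\cdot\rangle w_j=[v_jw_j,\cdot],\qquad v_j,w_j\in V\otimes C.
\]
It follows that $\lambda$ differs from $\sum v_jw_j$ by a scalar. Both sides of the formula are then equal to $\sum\langle v_j,w_j\rangle$.
\end{proof}

In the language of \cite[\S5]{KMRT}, the right hand side is the value at $J^{-1}\xi(J)$ of the semi-trace attached to $q$.

\subsection{The Class $w_2$}
Let $T$ be a vector bundle of rank $2n$ on a variety $X$, with a quadratic form $Q$ whose polar form is non-degenerate. Its hyperbolic bases form an \'etale ${\rm O}(V)$--torsor. We let $\cW(Q)$ be the $\cK_2$--torsor obtained from it by $\sn$, and $w_2(Q)$ its class. The construction commutes with pullback along morphisms of varieties.

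\begin{lem}\label{w2}
\begin{enumerate}
\item The image of $w_2(Q)$ in $\Br(X)$ is $[\Cl(Q)]$.
\item The torsor $\cW(Q)$ has a lift if and only if $[\Cl(Q)]\in2\Br(X)$. The isomorphism classes of lifts then form a principal homogeneous space under $H^1\et(X,\cK_2)$. If $\Pic(X)[2]=0$, a lift is determined by its class in $H^1\et(X,\cK_4)$.
\item If $Q$ vanishes on a subbundle $N\subset T$ of rank $n$, then $w_2(Q)$ is the class of $\det N$ in $\Pic(X)/2$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): Choose elements $s_{ij}$ as above for a cocycle $J_{ij}$ of $(T,Q)$. Their coboundary $c_{ijl}\in\cO_X^\times$ represents $[\Cl(Q)]$, and the coboundary of $\tau(s_{ij})s_{ij}$ is $c_{ijl}^2$.

(ii): By (i), the boundary of $w_2(Q)$ for \eqref{bock} is the image of $[\Cl(Q)]$ under $\Br(X)\to H^2\et(X,\cK_2)$. The kernel of this map is $2\Br(X)$. The second assertion follows from \eqref{bock}. If $\Pic(X)[2]=0$, every section of $\cK_2$ comes from a global unit. So every automorphism of $\cW(Q)$ extends to each lift, which gives the last assertion.

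(iii): Use hyperbolic bases whose vectors $e_1,\dots,e_n$ span $N$. For a transition matrix $J$, Lemma \ref{dlogsn} reads $\dlog\sn(J)=\dlog\det(J|_N)$. We conclude because $\dlog$ is injective on $\cK_2$.
\end{proof}

\section{Restricted Structures}\label{sec_res}
Zariski locally, the extension $\cO_{X'}\subset\cO_X$ for a variety of dimension $2n$ has the form
\[
R\subset C=R[t_1,\dots,t_{2n}]/(t_a^2-r_a),\qquad r_a\in R.
\]
We consider such extensions over arbitrary $k$--algebras $R$, in order to allow base change. Every square in $C$ lies in $R$. The modules $\Omega^1=\Omega^1_{C/R}$ and $T={\rm Der}_R(C)$ are free with bases $dt_a$ and $\partial_a$, and $\partial_a^2=0$. If $\omega$ is a symplectic form, we define $H_f\in T$ by $\omega(H_f,\cdot)=df$ and put $\{f,g\}=H_f(g)$. Quantizations of $(C,\omega)$ are $R[[h]]$--algebras defined as in the introduction.

\subsection{A Symmetric de Rham Complex}
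Let $D=\sum_a dt_a\cdot\partial_a$, acting on $\Sym^\bullet\Omega^1=C[dt_1,\dots,dt_{2n}]$. Then $D^2=0$. This is a variant of the complex of symmetric powers used in \cite{FLS}. In one variable it is the complex $C\xrightarrow{\partial}C\xrightarrow{\partial}\cdots$, which is homotopy equivalent to $R$. Taking tensor products over $R$, we find that
\begin{equation}\label{symdR}
0\to R\to C\xrightarrow{d}\Omega^1\xrightarrow{D}\Sym^2\Omega^1\xrightarrow{D}\Sym^3\Omega^1
\end{equation}
is exact.

We regard elements of $\Sym^j\Omega^1$ as polynomials on $T$. Since $k$ is infinite, they are determined by their values on the $k$--span of any basis. Let $\alpha\in\Omega^1$, let $Q\in\Sym^2\Omega^1$ have polar form $b_Q$, and let $\xi\in T$. The Leibniz rule gives
\begin{equation}\label{Dformula}
(D\alpha)(\xi)=\xi(\alpha(\xi))+\alpha(\xi^2),\qquad
(DQ)(\xi)=\xi(Q(\xi))+b_Q(\xi,\xi^2).
\end{equation}
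So \eqref{symdR} does not depend on the coordinates. We also see that $D(f\,dg)=df\cdot dg$ and that the polar form of $D\alpha$ is $d\alpha$.

\begin{defn}[Restricted Structures]
A \emph{restricted structure} for $\omega$ is a quadratic form $Q$ on $T$ with polar form $\omega$ and $DQ=0$. By \eqref{symdR}, the rule $Q=D\eta$ identifies these with the classes $\eta\in\Omega^1/dC$ such that $d\eta=\omega$. The same definition applies to a symplectic variety.
\end{defn}

\begin{prop}\label{induced}
Let $\cA$ be a quantization. There is a unique restricted structure $Q$ such that
\[
a^2\equiv f^2+h\,Q(H_f)\bmod h^2
\]
for all $a\in\cA$, where $f$ is the reduction of $a$ and $f^2$ is viewed in $R$. We say that $\cA$ \emph{induces} $Q$.
\end{prop}
\begin{proof}
Since $(a+hb)^2\equiv a^2\bmod h^2$, the reduction $K(f)$ of $(a^2+f^2)/h$ depends only on $f$. The map $K$ vanishes on $R$. Expanding $(a+b)^2$ and $(ab)^2$ gives
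\[
K(f+g)=K(f)+K(g)+\{f,g\},\qquad K(fg)=f^2K(g)+g^2K(f)+fg\{f,g\}.
\]
The $H_{t_a}$ are a basis of $T$. Let $Q$ be the quadratic form with polar form $\omega$ and $Q(H_{t_a})=K(t_a)$. The map $f\mapsto Q(H_f)$ satisfies the same identities as $K$, so the two agree. Uniqueness is clear, and it allows us to glue on a variety.

As $a$ commutes with $a^2+f^2$, we have $\{f,K(f)\}=0$. By \eqref{Dformula},
\[
(DQ)(H_f)=\{f,K(f)\}+H_f^2(f)=0 .
\]
Letting $f$ run through the $k$--span of the $t_a$ shows that $DQ=0$.
\end{proof}

\begin{remark}
By \cite[\S3 and Theorem B]{GNR}, the form $\omega$ is the polar form of a global quadratic form if and only if the weak obstruction of the adjoint involution on $\End(T_X)$ vanishes. Proposition \ref{induced} shows that this is necessary for a quantization to exist. The obstruction of Theorem \ref{A} is a further one, defined once $Q$ has been chosen.
\end{remark}

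\subsection{The Standard Model}\label{standard}
Let $C_0=k[x_1,y_1,\dots,x_n,y_n]/(x_i^2,y_i^2)$, with $\eta_0=\sum x_i\,dy_i$ and $Q_0=\sum dx_i\cdot dy_i$. We also call the variables $z_1,\dots,z_{2n}$, and we write $a'$ for the index paired with $a$. Thus $H_{z_a}=\partial_{a'}$ and $Q_0(H_{z_a})=0$. Put $C_R=C_0\otimes R$ and $G_0(R)=\Aut_R(C_R,Q_0)$. Let $H\subset G_0$ be the subgroup preserving the ideal $\mathfrak m=(z_1,\dots,z_{2n})$.

\begin{lem}\label{darboux}
Every restricted structure $(C,Q)$ is isomorphic to $(C_R,Q_0)$ fppf locally on $R$. The group scheme $H$ is smooth.
\end{lem}
\begin{proof}
After adjoining square roots of the $r_a$, we may assume that $C=C_R$. Let $\Gamma$ be the group of automorphisms of $C_0$ preserving $\mathfrak m$. Every element of $\mathfrak m\otimes R$ has square zero. So $\Gamma$ is open in the affine space $\mathfrak m^{\oplus2n}$, and it is smooth with Lie algebra $\mathfrak mT$.

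The group $\Gamma$ acts on the open subset $U$ of the vector space $\Omega^1/dC_0$ where $d\eta$ is non-degenerate. The differential of the orbit map at $\eta\in U(k)$ sends $\xi$ to the class of $d\eta(\xi,\cdot)$. It is surjective because $\mathfrak m\Omega^1+dC_0=\Omega^1$. Hence all orbits are open. As $U$ is irreducible, there is only one. The orbit map $\Gamma\to U$ of $\eta_0$ is therefore smooth and surjective, and its fibre over $\eta_0$ is $H$. Both claims follow.
\end{proof}

\section{The Local Model and its Automorphisms}\label{sec_local}
Let $A_R$ be the Clifford algebra of the form $hq$ over $R[[h]]$. It has generators $Z_1,\dots,Z_{2n}$ and relations
\[
Z_a^2=0,\qquad [Z_a,Z_b]=h\,\delta_{a'b}.
\]
It is a quantization of $C_R$ inducing $Q_0$, and $A_R[h^{-1}]$ is a matrix algebra over $R((h))$. We again write $\tau$ for the anti-automorphism fixing the generators. Note that $\tau$ is the identity modulo $h$. Put $G(R)=\Aut_{R[[h]]}(A_R)$. Reduction modulo $h$ gives a homomorphism $G\to G_0$.

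\begin{lem}\label{qdarboux}
Every quantization $\cA$ of $C_R$ inducing $Q_0$ is isomorphic to $A_R$. In particular, $G(R)\to G_0(R)$ is surjective.
\end{lem}
\begin{proof}
Choose lifts $a$ and $b$ of $x_1$ and $y_1$. The square of any such lift lies in $h^2\cA$. Suppose that $a^2=h^{r+1}c$ with $r\ge1$. Then $c$ commutes with $a$, so $[a,bc]\equiv hc\bmod h^2$. Moreover $(bc)^2\in h\cA$, because $y_1^2=0$. Hence
\[
(a+h^rbc)^2=a^2+h^r[a,bc]+h^{2r}(bc)^2\in h^{r+2}\cA .
\]
Passing to the limit, we may assume that $a^2=0$.

Write $[a,b]=hw$, where $w\equiv1\bmod h$. Since $[a,[a,b]]=[a^2,b]=0$, the unit $w$ commutes with $a$. Replacing $b$ by $bw^{-1}$, we obtain $[a,b]=h$. Now $b^2=h^2c$ for an element $c$ commuting with $a$ and $b$. Replacing $b$ by $b+hca$ preserves $[a,b]=h$ and gives $b^2=0$.

The derivations $\delta=h^{-1}[a,\cdot]$ and $\delta'=h^{-1}[b,\cdot]$ commute, have square zero, and reduce to $\partial/\partial y_1$ and $\partial/\partial x_1$. Let $\cA_1$ be their common kernel. It is closed and $\cA_1\cap h\cA=h\cA_1$. Its reduction is contained in the subalgebra generated by the $x_i,y_i$ with $i\geq2$. Conversely, if the reduction of $c\in\cA$ lies in that subalgebra, then $\delta\delta'(abc)\in\cA_1$ has the same reduction. So $\cA_1$ is a quantization of the standard model in $2n-2$ variables.

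By induction we find lifts of all $z_a$ which satisfy the relations of $A_R$. The resulting map $A_R\to\cA$ is an isomorphism modulo $h$, hence an isomorphism. For the last claim, apply this to $A_R$ with its identification $A_R/h\cong C_R$ changed by an element of $G_0(R)$.
\end{proof}

\begin{lem}\label{kernel}
If $g\in G(R)$ is the identity modulo $h$, then $g=\Inn(u)$ for some $u\in A_R^\times$.
\end{lem}
\begin{proof}
Define operators on $A_R$ by $\nabla_a(u)=h^{-1}\bigl(g(Z_a)u+uZ_a\bigr)$. Since the $g(Z_a)$ and the $Z_a$ satisfy the same relations, the $\nabla_a$ commute and have square zero. So they all annihilate
\[
u=\nabla_1\cdots\nabla_{2n}(Z_1\cdots Z_{2n}).
\]
Modulo $h$, the operator $\nabla_a$ is the sum of $\partial_{a'}$ and a multiplication operator. Hence the reduction of $u$ lies in $1+\mathfrak m C_R$, and $u$ is a unit. The equations $g(Z_a)u=uZ_a$ now say that $g=\Inn(u)$.
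\end{proof}

Let $\widetilde G(R)$ be the group of units $u$ of $A_R[h^{-1}]$ such that $uA_Ru^{-1}=A_R$.

\begin{lem}\label{inner}
The map $\Inn\colon\widetilde G\to G$ is surjective Zariski locally.
\end{lem}
\begin{proof}
By Lemma \ref{kernel} it suffices to lift an element $g\in G_0(R)$. The constant term $\varepsilon_a$ of $g(z_a)$ satisfies $\varepsilon_a^2=0$. The translation $z_a\mapsto z_a+\varepsilon_a$ is induced by $\prod_a(1+h^{-1}\varepsilon_aZ_{a'})\in\widetilde G(R)$. After composing $g$ with it, we may assume that $g\in H(R)$.

It is then enough to treat the universal case $R=k[H]$. This ring is regular by Lemma \ref{darboux}. Lift $g$ to $G(R)$ by Lemma \ref{qdarboux}. By the Skolem--Noether theorem \cite[Ch.~III, \S5]{Kn}, this automorphism of $A_R[h^{-1}]$ becomes inner as soon as a certain invertible $R((h))$--module becomes free. Since $R[[h]]$ is regular, the map $\Pic(R)=\Pic(R[[h]])\to\Pic(R((h)))$ is surjective. So the module becomes free over the rings $R_f((h))$ of a Zariski cover of $\Spec R$.
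\end{proof}

\subsection{The Extension $E$}\label{ext}
By Lemma \ref{kernel} and \ref{laurent}, the kernel of $\widetilde G(R)\to G_0(R)$ is $R((h))^\times A_R^\times=L(R)\times A_R^\times$. Put
\[
M(R)=C_R^\times,\qquad \widetilde E=\widetilde G/L,\qquad E=\widetilde E/(1+hA).
\]
Lemma \ref{inner} gives exact sequences
\[
1\to A^\times\to\widetilde E\to G_0\to1,\qquad 1\to M\to E\to G_0\to1 .
\]
For $r\geq1$ let $G_r=G/\Inn(1+h^rA)$. Then $G_1=E/\Gm$ is an extension of $G_0$ by $M/\Gm$. The kernel of $G_{r+1}\to G_r$ is the vector group $C_0/k$, on which $G$ acts through $G_0$, and $G=\varprojlim G_r$.

The anti-automorphism $\tau$ preserves $\widetilde G$, $L$ and $1+hA$. It therefore acts on $E$, and it is the identity on $M$. For $u\in\widetilde G(R)$ we have
\begin{equation}\label{tauprime}
\tau':=\Inn(u)\circ\tau\circ\Inn(u)^{-1}=\Inn(u\tau(u))\circ\tau .
\end{equation}
Both $\tau$ and $\tau'$ are the identity modulo $h$. Hence $e\tau(e)\in M$ for all $e\in E$.

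We identify $\Omega^1$ with $V\otimes C_R$ through the basis $dx_i,dy_i$. Then $q(df)=Q_0(H_f)$ and $\langle df,dg\rangle=\{f,g\}$. For $g\in G_0(R)$, the Jacobian matrix $J_g\colon dz_a\mapsto d(gz_a)$ belongs to ${\rm O}(V)(C_R)$. As the squares of $C_R$ lie in $R$, its spinor norm is a well-defined section of $M/\Gm$.

\begin{prop}\label{key}
If $e\in E$ has image $g\in G_0$, then $e\tau(e)=\sn(J_g)$ in $M/\Gm$.
\end{prop}
\begin{proof}
Working locally, represent $e$ by $u\in\widetilde G(R)$. Write $u\tau(u)=cw$ with $c\in L(R)$ and $w\in A_R^\times$, so that $e\tau(e)$ is the reduction $\bar w$. Put $z'_a=g(z_a)$ and $\xi_a=H_{z'_a}$. The $\xi_a$ form a symplectic basis of $T$. Since $\ker d=R$, it suffices to show for all $b$ that
\begin{equation}\label{goal}
\xi_b(\bar w)/\bar w=\xi_b(\sn J_g)/\sn J_g .
\end{equation}

We begin with the left hand side. For $a\in A_R$ with reduction $f$, the reduction $\Delta f$ of $h^{-1}(\tau(a)+a)$ depends only on $f$. The operator $\Delta$ is $R$--linear, kills $1$ and the $z_a$, and satisfies $\Delta(f_1f_2)=f_1\Delta f_2+f_2\Delta f_1+\{f_1,f_2\}$. Therefore
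\[
\Delta=\sum_{i=1}^n\frac{\partial^2}{\partial x_i\,\partial y_i}.
\]
Define $\Delta'$ in the same way from $\tau'$. By \eqref{tauprime} we have $\Delta'f=\Delta f+\{\bar w,f\}/\bar w$. Since $\tau'$ fixes $uZ_bu^{-1}$, we have $\Delta'z'_b=0$. So the left hand side of \eqref{goal} is $\Delta z'_b$.

For the right hand side, let $\Hess f$ be the bilinear form on $T$ with matrix $(\partial_a\partial_bf)$. It is alternating because $\partial_a^2=0$. The expression
\[
S(a,b,c)=\langle\xi_b(dz'_a),dz'_c\rangle=(\Hess z'_a)(\xi_b,\xi_c)
\]
is symmetric in $b$ and $c$. Applying $\xi_b$ to the constant $\langle dz'_a,dz'_c\rangle$ shows that it is also symmetric in $a$ and $c$. By Lemma \ref{dlogsn} and this symmetry, the right hand side of \eqref{goal} equals
\[
\sum_{i=1}^n(\Hess z'_b)(H_{x'_i},H_{y'_i}).
\]
For an alternating form, such a sum is independent of the symplectic basis. Computing it in the basis $H_{x_i},H_{y_i}$ gives $\Delta z'_b$, as required.
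\end{proof}

\section{Classification of Quantizations}\label{sec_class}
Let $Q$ be a restricted structure on a symplectic variety $X$ of dimension $2n$. For $\Spec R\to X'$, let $P(R)$ be the set of isomorphisms $C_R\to F_*\cO_X\otimes R$ carrying $Q_0$ to $Q$. By Lemma \ref{darboux}, $P$ is a $G_0$--torsor on $X'$. The twists of $C_0/k$ and $M$ by $P$ are $\cB$ and $F_*\Gm$. The twist of $M/\Gm$ is a smooth group scheme whose sheaf of sections on the \'etale site is $\cK_2$.

\begin{lem}\label{frames}
The groupoid of quantizations inducing $Q$ is equivalent to the groupoid of lifts of $P$ to $G$.
\end{lem}
\begin{proof}
If $\cA$ is a quantization, then $\cA/h^r$ is finite locally free over $\cO_{X'}[h]/(h^r)$. Hence $\cA_R=\varprojlim(\cA/h^r)\otimes R$ is a quantization of $F_*\cO_X\otimes R$. By Lemma \ref{qdarboux}, the $R[[h]]$--algebra isomorphisms $A_R\to\cA_R$ form a $G$--torsor lifting $P$. Conversely, given a lift, we twist the algebras $A/h^r$ by faithfully flat descent and take the limit. These constructions are quasi-inverse.
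\end{proof}

\begin{prop}\label{first}
The groupoid of lifts of $P$ to $G_1$ is equivalent to the groupoid of lifts of $\cW(Q)$.
\end{prop}
\begin{proof}
The group $E$ acts on the sheaf of sets $M$ by
\[
e*m=e\,m\,\tau(e)=g(m)\cdot e\tau(e),
\]
where $g\in G_0$ is the image of $e$. If $\widehat P$ is a lift of $P$ to $E$ over an \'etale open, then $\Lambda(\widehat P)=\widehat P\times^E(M,*)$ is a torsor under $F_*\Gm$. We regard it as an \'etale $\cO_X^\times$--torsor. The automorphisms of $\widehat P$ over $P$ are the sections $a$ of $\cO_X^\times$. Since $\tau$ is trivial on $M$,
\begin{equation}\label{weight}
a\text{ acts on }\Lambda(\widehat P)\text{ as multiplication by }a^2 .
\end{equation}

We first identify the $\cK_2$--torsor induced by $\Lambda(\widehat P)$. By Proposition \ref{key} it is $P\times^{G_0}(M/\Gm)$, for the action $g*m=\sn(J_g)\,g(m)$. A frame $p\in P(R)$ provides a hyperbolic basis $\beta(p)=(H_{p(z_a)})_a$ of $F_*T_X\otimes R$, and $\beta(pg)=\beta(p)\cdot p(J_g)$. Consequently $(p,m)\mapsto(\beta(p),p(m))$ descends to a morphism of torsors from this contracted product to $\cW(Q)$. We obtain a canonical isomorphism
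\begin{equation}\label{mod2}
\Lambda(\widehat P)/\cO_X^{\times2}\cong\cW(Q).
\end{equation}

Now let $P_1$ be a lift of $P$ to $G_1=E/\Gm$. By \ref{lifts}, \'etale locally it lifts to an $E$--torsor $\widehat P$, and any two such lifts are locally isomorphic. An isomorphism between them is unique up to $\cO_{X'}^\times=\cO_X^{\times2}$. By \eqref{weight}, the induced map on $\Lambda$ is unique up to $\cO_X^{\times4}$. Thus the sheaves $\Lambda(\widehat P)/\cO_X^{\times4}$ glue canonically to a $\cK_4$--torsor $\cT(P_1)$. By \eqref{mod2} it is a lift of $\cW(Q)$.

The construction is functorial and applies over every \'etale open. So $\cT$ is a morphism between two gerbes on $X\et$. By \eqref{weight}, its effect on automorphism sheaves is the squaring map $\cK_2\to\ker(\cK_4\to\cK_2)$, which is an isomorphism by \eqref{bock}. A morphism of gerbes with this property is an equivalence.
\end{proof}

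\subsection{Proof of Theorem \ref{A}}
A quantization gives a lift of $P$ to $G$ by Lemma \ref{frames}, hence a lift $P_1$ to $G_1$. We send it to $\cT(P_1)$. Parts (ii) and (iii) are contained in Lemma \ref{w2}(ii).

For (i), by Proposition \ref{first} it remains to compare lifts to $G$ with lifts to $G_1$. A $G$--torsor is the same as a compatible system of $G_r$--torsors. Indeed, the kernels of $G_{r+1}\to G_r$ are vector groups, so a section of the $G_1$--torsor over an affine scheme lifts through the whole system. The twist of each of these kernels is $\cB$. By \ref{lifts}, if $H^2(X,\cB)=0$, every lift of $P$ to $G_1$ extends successively to all $G_r$. If $H^1(X,\cB)=0$ and two lifts to $G$ are given, every isomorphism over $P$ between their $G_1$--torsors extends successively to all $G_r$. This proves (i). \qed

\begin{cor}\label{affine}
On an affine symplectic variety, every restricted structure is induced by a quantization. Such a variety has a quantization if and only if $\omega$ is exact.
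\end{cor}
\begin{proof}
The higher cohomology of $\cB$ vanishes, and $H^2\et(X,\cK_2)=0$ by \ref{Km}. So $\cW(Q)$ has a lift and Theorem \ref{A} applies. Since $d\cO_X\cong\cB$, every section of $\Omega^1_X/d\cO_X$ comes from a global $1$--form. The second claim now follows from Proposition \ref{induced}.
\end{proof}

\section{Brauer Classes}\label{sec_brauer}
We keep the notation of Section \ref{sec_class}.

\subsection{Proof of Theorem \ref{C}{\rm(i)}}
Let $u\in\widetilde G(R)$ and write $u\tau(u)=cw$ with $c\in L(R)$ and $w\in A_R^\times$. Up to the scalar $c$, the map $x\mapsto ux\tau(u)$ is the automorphism $x\mapsto uxu^{-1}w$ of the module $A_R$. This defines a projective representation of $G$ on $A$, hence an action of $G$ on $\End(A)$. The algebra homomorphism
\[
A_R\otimes_{R[[h]]}A_R\to\End_{R[[h]]}(A_R),\qquad a\otimes b\mapsto\bigl(x\mapsto ax\tau(b)\bigr),
\]
is $G$--equivariant. It is defined over $k[[h]]$ and is an isomorphism over $k((h))$. Its determinant is therefore a unit times a power of $h$.

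Twisting by the $G$--torsor of $\cA$, we obtain an Azumaya $S[[h]]$--algebra $\cD$ and a homomorphism $\cA(X)\otimes\cA(X)\to\cD$ which is an isomorphism after inverting $h$. The same argument for $A\otimes A^{\rm op}\to\End(A)$, with the natural action of $G$, shows that $\cA(X)[h^{-1}]$ is Azumaya. So twice its class is the class of $\cD[h^{-1}]$.

Since $S[[h]]$ is complete and the projective linear group is smooth, $\cD$ is extended from $\cD/h$. By Proposition \ref{key}, our projective representation reduces modulo $h$ to $m\mapsto\sn(J_g)\,g(m)$. As in the proof of \eqref{mod2}, this means that $\cD/h$ is the twist of $\End_{\cO_{X'}}(F_*\cO_X)$ by $\cW(Q)$. Its class is the boundary of $w_2(Q)$ for the sequence
\[
1\to\cO_{X'}^\times\to\cO_X^\times\to\cK_2\to1 .
\]
By Lemma \ref{w2}(i) this is $[\Cl(Q)]$. The last assertion holds because $[\Cl(Q)]$ is killed by $2$ and the maps $\Br(S)\to\Br(K)\to\Br(K((h)))$ are injective, where $K$ is the fraction field of $S$. \qed

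\subsection{Proof of Theorem \ref{C}{\rm(ii)}}
Consider the lifts of $P$ to $\widetilde E$. Lifts to $E$ exist and are isomorphic \'etale locally. The kernel $1+hA$ of $\widetilde E\to E$ has a complete filtration with vector groups as quotients, so the same holds for lifts to $\widetilde E$. These therefore form a gerbe on $X\et$. Through $\widetilde E\to G$ each lift gives a quantization $\cA$, and its automorphism sheaf is the twist $\cA^\times$ of $A^\times$.

The reduction modulo $h$ is the gerbe of lifts of $P$ to $E$. Choose local objects $\widehat P_i$, isomorphisms between them with coboundary $c_{ijl}\in\cO_X^\times$, and trivializations of the $\Lambda(\widehat P_i)$. The isomorphisms act on the latter by units $n_{ij}$. These represent $w_2(Q)$ by \eqref{mod2}, and their coboundary is $c_{ijl}^2$ by \eqref{weight}. So the class of the gerbe is the image of $w_2(Q)$ in $\Br(X)$, which is $[\Cl(Q)]$. \qed

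\begin{cor}
If $\dim X=2$, then $[\Cl(Q)]=0$. Hence every restricted structure on a symplectic surface with $H^2(X,\cB)=0$ is induced by a quantization.
\end{cor}
\begin{proof}
Restriction of Brauer classes to a dense open subset is injective, so for the first claim we may assume that $X$ is affine. A quantization exists by Corollary \ref{affine}. The algebra $\cA(X)[h^{-1}]$ has degree $2$, so twice its class is zero. Now apply Theorems \ref{C}(i) and \ref{A}.
\end{proof}

\section{Varieties Without Quantizations}\label{sec_ex}
We twist the minimal nilpotent orbit of $\mathfrak{sl}_m$ by transposition along an Artin--Schreier cover. The obstruction will be detected on a line in its resolution $T^*\bP^{m-1}$. Throughout this section $m\geq5$ is odd.

\subsection{The Construction}
Let $Z$ be the variety of $m\times m$ matrices of rank $1$ and trace $0$. Its points are the products $xy^t$ of non-zero column vectors with $\sum x_iy_i=0$. The map $xy^t\mapsto([x],xy^t)$ identifies $Z$ with the complement of the zero section in $Y=T^*\bP^{m-1}$. The Liouville form is $\alpha=\sum y_i\,dx_i$. The transposition $\sigma$ of $Z$ preserves $\alpha$, because $\sum x_i\,dy_i+\sum y_i\,dx_i=0$.

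Let $\sigma$ act on $\bA^2$ by $(s,t)\mapsto(s+1,t)$. This action is free and preserves $t\,ds$. We put
\[
X=(Z\times\bA^2)/\langle\sigma\rangle .
\]
This is a variety of dimension $2m$. The form $\alpha+t\,ds$ descends to $X$. Its differential $\omega$ is symplectic, and its class modulo exact forms is a restricted structure.

\begin{lem}\label{vanish}
We have $H^i(X,\cO_X)=0$ for $1\le i\le2m-4$. In particular $H^1(X,\cB)=H^2(X,\cB)=0$.
\end{lem}
\begin{proof}
The affine scheme of matrices of rank at most $1$ is integral and Cohen--Macaulay of dimension $2m-1$ \cite{HE}. The trace cuts out a Cohen--Macaulay cone of dimension $2m-2$, and $Z$ is the complement of its vertex. Local cohomology gives $H^i(Z,\cO_Z)=0$ for $1\leq i\leq2m-4$. The projection from $X$ to the affine variety $\bA^2/\langle\sigma\rangle$ is \'etale locally trivial with fibre $Z$, so the same vanishing holds on $X$. The last claim follows from the sequence $0\to\cO_{X'}\to\cO_X\to\cB\to0$.
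\end{proof}

\subsection{The Degree}
Let $N\in\{2,4\}$. The zero section of $Y$ has codimension $m-1\geq2$. Removing it changes neither the Picard group nor, by purity \cite{Ce}, the Brauer group. By \eqref{kummer}, every class $\rho\in H^1\et(Z,\cK_N)$ extends uniquely to $Y$. The same holds for $Z\times\bA^2\subset Y\times\bA^2$. Restricting the extension to the zero section, we define
\[
\deg\rho\in H^1\et(\bP^{m-1},\cK_N)=\Pic(\bP^{m-1})/N=\ZZ/N .
\]
The degree can be computed on any line, and it is compatible with reduction from $N=4$ to $N=2$.

\begin{lem}\label{flip}
For $\rho\in H^1\et(Z,\cK_4)$ we have $\deg\sigma^*\rho=-\deg\rho$.
\end{lem}
\begin{proof}
Let $\Phi\subset\bP^{m-1}\times\bP^{m-1}$ be the smooth hypersurface $\sum x_iy_i=0$, and let $\widehat Z$ be the total space of $\cO(-1,-1)$ over $\Phi$. Then $Z=\widehat Z\smallsetminus\Phi$, and $\sigma$ extends to $\widehat Z$. Forgetting $[y]$ gives a morphism $\pi_1\colon\widehat Z\to Y$. Put $\pi_2=\pi_1\circ\sigma$.

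Let $\rho_1$ and $\rho_2$ be the extensions of $\rho$ and $\sigma^*\rho$ to $Y$. The classes $\pi_1^*\rho_1$ and $\pi_2^*\rho_2$ agree on $Z$. Since $\Br(\widehat Z)\to\Br(Z)$ is injective, \eqref{kummer} shows that
\[
\pi_1^*\rho_1-\pi_2^*\rho_2=a[\Phi]\quad\text{for some }a\in\ZZ/4 .
\]
Let $\ell_1\subset\Phi$ be a line on which $[y]$ is constant, and let $\ell_2=\sigma(\ell_1)$. The map $\pi_i$ sends $\ell_i$ isomorphically onto a line of the zero section and contracts the other line. Moreover $\Phi\cdot\ell_i=-1$. Restriction to $\ell_1$ gives $\deg\rho=-a$, and restriction to $\ell_2$ gives $\deg\sigma^*\rho=a$.
\end{proof}

\begin{lem}\label{odd}
Let $Q$ be any quadratic form on $T_X$ with polar form $\omega$. The pullback of $w_2(Q)$ to $Z\times\{(0,0)\}$ has degree $1\in\ZZ/2$.
\end{lem}
\begin{proof}
The pullback of $Q$ to $Z\times\bA^2$ extends to $Y\times\bA^2$. The polar form of the extension is the product symplectic form. On a line $\ell$ in the zero section of $Y\times\{(0,0)\}$, the tangent bundle is
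\[
(N_+\oplus N_+^\vee)\perp\cO^2,\qquad N_+=T_{\bP^{m-1}}|_\ell=\cO(2)\oplus\cO(1)^{m-2}.
\]
The form $Q$ vanishes on $N_+$, because $\Sym^2(N_+^\vee)$ has no non-zero section. On $\cO^2$ it has constant coefficients, so it vanishes on a trivial line subbundle. Thus $Q$ vanishes on a subbundle $N_+\oplus\cO$ of rank $m$ and degree $m$. Since $m$ is odd, the claim follows from Lemma \ref{w2}(iii).
\end{proof}

\subsection{Proof of Theorem \ref{B}}
By Lemma \ref{vanish}, Proposition \ref{induced} and Theorem \ref{A}, it suffices to show that $\cW(Q)$ has no lift, for any restricted structure $Q$ on $X$. Suppose that it has one. Let $\rho$ be the pullback of its class to $Z\times\bA^2$, and let $\rho_s$ be the restriction of $\rho$ to $Z\times\{(s,0)\}$. Since $\rho$ comes from $X$, we have $\rho_1=\sigma^*\rho_0$.

Extend $\rho$ to $Y\times\bA^2$ and restrict it to $\ell\times\bA^1$, where $\ell$ is a line of the zero section and $\bA^1$ is given by $t=0$. By Tsen's theorem and the computation of the Brauer group of a projective line \cite{CTS},
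\[
\Br(\ell\times\bA^1)\subset\Br(\bP^1_{k(s)})=\Br(k(s))=0 .
\]
So the restricted class comes from a line bundle, and $\deg\rho_s$ is independent of $s$. Lemma \ref{flip} now gives $\deg\rho_0=-\deg\rho_0$ in $\ZZ/4$. But $\deg\rho_0$ is odd by Lemma \ref{odd}. This is a contradiction. \qed

\begin{remark}
By Lemma \ref{w2}(ii), the class $[\Cl(Q)]$ is not divisible by $2$ in $\Br(X)$. In particular it is non-zero on every non-empty affine open subset of $X$. These open subsets have quantizations inducing $Q$ by Corollary \ref{affine}. Hence the order $4$ in Theorem \ref{C}(i) does occur.
\end{remark}

\begin{thebibliography}{BKMV}

\bibitem[BK]{BK} R.~Bezrukavnikov, D.~Kaledin, {\it Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. {\bf 21} (2008), 409--438.

\bibitem[BKMV]{BKMV} E.~Bogdanova, D.~Kubrak, J.~Mundinger, V.~Vologodsky, {\it The canonical global quantization of symplectic varieties in characteristic $p$}, arXiv preprint.

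\bibitem[BV]{BV} E.~Bogdanova, V.~Vologodsky, {\it On the Bezrukavnikov--Kaledin quantization of symplectic varieties in characteristic $p$}, Compos. Math. {\bf 160} (2024).

\bibitem[CC]{CC} C.~Contou-Carr\`ere, {\it Jacobienne locale, groupe de bivecteurs de Witt universel, et symbole mod\'er\'e}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 318} (1994), 743--746.

\bibitem[\v Ce]{Ce} K.~\v Cesnavi\v cius, {\it Purity for the Brauer group}, Duke Math. J. {\bf 168} (2019), 1461--1486.

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene, A.~N.~Skorobogatov, {\it The Brauer--Grothendieck Group}, Springer, 2021.

\bibitem[FLS]{FLS} V.~Franjou, J.~Lannes, L.~Schwartz, {\it Autour de la cohomologie de Mac Lane des corps finis}, Invent. Math. {\bf 115} (1994), 513--538.

\bibitem[Gir]{Gir} J.~Giraud, {\it Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem[GNR]{GNR} P.~Gille, E.~Neher, C.~Ruether, {\it Azumaya algebras and obstructions to quadratic pairs over a scheme}, arXiv preprint (2022), version of January 2025.

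\bibitem[Gr]{Gr} A.~Grothendieck, {\it Le groupe de Brauer III}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[HE]{HE} M.~Hochster, J.~A.~Eagon, {\it Cohen--Macaulay rings, invariant theory, and the generic perfection of determinantal loci}, Amer. J. Math. {\bf 93} (1971), 1020--1058.

\bibitem[Ka]{Ka} D.~Kaledin, {\it Derived equivalences by quantization}, Geom. Funct. Anal. {\bf 17} (2008), 1968--2004.

\bibitem[Kh]{Kh} H.~M.~Khudaverdian, {\it Semidensities on odd symplectic supermanifolds}, Comm. Math. Phys. {\bf 247} (2004), 353--390.

\bibitem[KMRT]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, {\it The Book of Involutions}, Amer. Math. Soc., 1998.

\bibitem[Kn]{Kn} M.-A.~Knus, {\it Quadratic and Hermitian Forms over Rings}, Springer, 1991.

\bibitem[M]{M} J.~S.~Milne, {\it \'Etale Cohomology}, Princeton University Press, 1980.

\end{thebibliography}
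\end{document}
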